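\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A Short Proof of Zero Repulsion for Quadratic Twists of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Marshall showed that in certain families of quadratic twists $L(s, E \times \chi_d)$ of analytic rank zero or one, the lowest non-real zero has height at least $|d|^{-1/4+o(1)}$, with a quantitative error term. We reprove his theorem, with a slightly better error term, from the Hadamard product and one application of the three lines theorem. The proof needs no explicit formula, no count of zeros, and no quoted bound for $L$-functions in the critical strip.
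\end{abstract}

\maketitle

\section{Introduction}

Computations of S. J. Miller \cite{Mi} indicate that the first zero of a rank zero elliptic curve $L$-function stays further from the central point than the usual orthogonal random matrix model suggests. Due\~nez, Huynh, Keating, Miller and Snaith \cite{DHKMS} modelled this effect using the discreteness of central values, and Marshall \cite{Ma} proved under the Riemann hypothesis that, for quadratic twists, discreteness forces a gap. The purpose of this note is to give a short proof of Marshall's theorem.

Fix an elliptic curve $E/\Q$ with conductor $M$, root number $w_E$ and newform $f(\tau) = \sum a_n e^{2\pi i n\tau}$. The letter $d$ always denotes a fundamental discriminant with $d \ne 1$ and $(d,M)=1$, and $\chi_d$ is its quadratic character. The twist
\[
L(s, E \times \chi_d) = \sum_{n \ge 1} a_n \chi_d(n) n^{-s-1/2}
\]
has central point $1/2$ and root number $w_E\chi_d(-M)$. We write $\DD^-(E)$ for the set of $d$ for which this root number is $-1$, and $\DD^r(E)$ for the set of $d$ for which the twist vanishes to order exactly $r$ at $1/2$. For a nonzero integer $d_0$, put
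\[
\DD^-_{d_0}(E) = \{ d : (d, 2Md_0) = 1,\ d_0 d < 0,\ d_0 d \text{ is a square modulo } 4M \}.
\]
As in \cite{Ma}, \emph{the Riemann hypothesis for $L(s, E \times \chi_d)$ is assumed throughout}. Let $\gamma_d$ be the least positive ordinate of a zero of this function. Implied constants depend at most on $E$.

\begin{theorem}
\label{repel}
There is a constant $C_E$ such that every $d \in \DD^0(E)$ satisfies
\begin{equation}
\label{main}
\frac{\ln \gamma_d}{\ln |d|} \ge -\frac14 - \frac{C_E}{\ln\ln |d|}.
\end{equation}
Moreover, there is a nonzero integer $d_0$ prime to $2M$ such that $\DD^-_{d_0}(E)$ is an infinite subset of $\DD^-(E)$, and \eqref{main} also holds for every $d \in \DD^1(E) \cap \DD^-_{d_0}(E)$.
\end{theorem}

This contains \cite[Theorem 1]{Ma}, where the error term is $O_{E,\epsilon}((\ln\ln|d|)^{-1+\epsilon})$.

\subsection{Relation to earlier work}

We keep Marshall's plan: a very low zero makes the leading Taylor coefficient at $1/2$ small, while arithmetic bounds that coefficient below by a multiple of $|d|^{-1/2}$. For the first step he uses Jensen's formula on a disc of radius one. He evaluates the sum over zeros by means of the explicit formula, the removal of a smoothing and partial summation, and he estimates the boundary integral on three separate regions using the convexity bound and the conditional bound \cite[Theorem 5.19]{IK}. The argument of Section \ref{analytic} replaces all of this.

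Marshall also points out that the Lindel\"of bound and Taylor's theorem give \eqref{main} with error $o(1)$. One can quantify this by quoting a bound of Littlewood's type $\exp(O(\ln|d|/\ln\ln|d|))$ on the critical line \cite{Ch, CS}, so the removal of $\epsilon$ is not in itself surprising. That route, however, leaves the analytic work inside the quoted bound. We do not use such a bound; at the central point it is a consequence of Proposition \ref{upper} below.

Several ingredients of our argument are borrowed. Chandee and Soundararajan \cite{CS} compare the Hadamard product on the critical line with its value outside the critical strip. Closest to us are Carneiro and Milinovich \cite{CM}, who integrate a one-sided bound for $\re \zeta'/\zeta$ from real part $1/2$ to $3/2$. Both papers rely on the explicit formula and extremal bandlimited functions. We obtain our one-sided bound by interpolation instead, in the spirit of Littlewood's proof that the Riemann hypothesis implies the Lindel\"of hypothesis \cite[\S 14.2]{Ti}, and with the M\"obius map familiar from the Borel--Carath\'eodory theorem. The saving comes from what we interpolate: the M\"obius image of the logarithmic derivative, taken after the lowest zeros have been divided out. This is bounded by $1$ all the way up to the critical line, so no cutoff is needed there.

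On the arithmetic side, we replace Waldspurger's formula in the even case by Birch's more elementary formula in terms of modular symbols. This way of discretising central values is well known; see \cite{DFK, WW}. In the odd case we follow Marshall's application of the Gross--Zagier formula, for which he credits Templier, except that Northcott's theorem takes the place of the Anderson--Masser height bound.

\section{Proof of Theorem \ref{repel} in the even case}
\label{evensect}

Put $\ell = \ln|d|$. Since $|d| \ge 3$, we have $\ell > 1$ and $\ell/\ln \ell \ge e$. We shall prove two estimates, the first of which serves for both parities.

\begin{prop}
\label{upper}
If $r \in \{0,1\}$ and $d \in \DD^r(E)$, then
\[
|L^{(r)}(1/2, E \times \chi_d)| \, (1 + \gamma_d^{-2}) \le \exp\big( O(\ell/\ln \ell) \big).
\]
\end{prop}

\begin{prop}
\label{lower}
If $d \in \DD^0(E)$, then $|L(1/2, E \times \chi_d)| \gg |d|^{-1/2}$.
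\end{prop}

For $d \in \DD^0(E)$ they combine to give
\begin{equation}
\label{combine}
-2 \ln \gamma_d \le \ell/2 + O(\ell/\ln\ell),
\end{equation}
and division by $-2\ell$ yields \eqref{main}.

\subsection{Proof of Proposition \ref{upper}}
\label{analytic}

By modularity, the completed function
\[
F(z) = \bigg( \frac{\sqrt{M}\,|d|}{2\pi} \bigg)^{z} \, \Gamma(1+z) \, L(1/2+z, E \times \chi_d)
\]
is entire of order one and satisfies $F(-z) = \pm F(z)$. By hypothesis its zeros lie on the imaginary axis. Hadamard's theorem, applied to the even function $F(z)/z^r$, therefore gives
\begin{equation}
\label{product}
F(z) = L^{(r)}(1/2, E \times \chi_d) \, z^r \bigg( 1 + \frac{z^2}{\gamma_d^2} \bigg) G(z), \qquad G(z) = \prod_{\gamma} \bigg( 1 + \frac{z^2}{\gamma^2} \bigg).
\end{equation}
Here $\gamma$ runs over the positive ordinates of the zeros, with multiplicity, and one copy of $\gamma_d$ is omitted. The Dirichlet series converges absolutely at $3/2$, so $|F(1)| \ll |d| = e^\ell$. Taking $z=1$ in \eqref{product}, we see that it suffices to prove
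\begin{equation}
\label{goal}
\ln G(1) \ge \ell - O(\ell/\ln\ell).
\end{equation}

We need two properties of $H = G'/G$. First, $H(z) = \sum_\gamma \big( (z-i\gamma)^{-1} + (z+i\gamma)^{-1} \big)$ is holomorphic in the right half-plane, and
\begin{equation}
\label{positive}
\re H(z) \ge 0 \qquad (\re z > 0).
\end{equation}
Second,
\begin{equation}
\label{edge}
H(z) = \ell + O(|z|) \qquad (\re z = 1).
\end{equation}
Indeed, logarithmic differentiation of \eqref{product} gives
\[
H(z) - \ell = \ln \frac{\sqrt M}{2\pi} + \frac{\Gamma'}{\Gamma}(1+z) + \frac{L'}{L}(1/2+z, E \times \chi_d) - \frac{r}{z} - \frac{1}{z - i\gamma_d} - \frac{1}{z + i\gamma_d}.
\]
On $\re z = 1$ the gamma term is $O(|z|)$, the term $L'/L$ is $O(1)$ by the Euler product and Hasse's bound, and each of the last three terms has modulus at most $1$.

Now consider
\[
W(z) = \frac{1}{1+z} \cdot \frac{\ell - H(z)}{\ell + H(z)} \qquad (\re z > 0).
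\]
By \eqref{positive}, $|\ell + H| \ge \max(\ell, |\ell - H|)$. Thus $W$ is holomorphic with $|W| \le 1$, and by \eqref{edge} there is a constant $A = A(E) \ge 1$ such that $|W| \le A/\ell$ on $\re z = 1$. Applying the three lines theorem on $\delta \le \re z \le 1$ and letting $\delta \to 0$, we get
\[
|W(x)| \le (A/\ell)^x \le A \ell^{-x} \qquad (0 < x \le 1).
\]
For these $x$ the number $H(x)$ is real and nonnegative, and it follows that
\[
\ell - H(x) \le 4A \ell^{1-x}.
\]
To see this, note that there is nothing to prove if $H(x) \ge \ell$, while otherwise the left side equals $(1+x)(\ell + H(x)) W(x) \le 4\ell \, |W(x)|$. As $G(0) = 1$, we conclude that
\[
\ln G(1) = \int_0^1 H(x) \, dx \ge \ell - 4A \int_0^1 \ell^{1-x} \, dx \ge \ell - \frac{4A\ell}{\ln \ell},
\]
which is \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{lower}}

Fix a modular parametrisation $\varphi : X_0(M) \to E$ over $\Q$ with $\varphi(\infty) = 0$. Then $2\pi i f(\tau)\, d\tau$ is the pullback of a nonzero holomorphic differential on $E$, whose periods form a lattice $\Omega \subset \C$ independent of $d$.

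Let $q = |d|$, and let $g$ be the Gauss sum of $\chi_d$, so that $|g| = q^{1/2}$. Since $\chi_d$ is real and primitive,
\[
g \sum_{n \ge 1} a_n \chi_d(n) e^{-2\pi n y} = \sum_{a=1}^{q} \chi_d(a) f(a/q + iy) \qquad (y>0).
\]
Multiplying by $2\pi$ and integrating over $y > 0$ gives Birch's formula
\[
g \, L(1/2, E \times \chi_d) = \sum_{a=1}^{q} \chi_d(a) \int_{i\infty}^{a/q} 2\pi i f(\tau) \, d\tau = \sum_{a=1}^{q} \chi_d(a) \int_{0}^{a/q} 2\pi i f(\tau) \, d\tau,
\]
where the base point may be changed because $\sum_a \chi_d(a) = 0$. If $\chi_d(a) \ne 0$ then $(aM, q) = 1$, so there are integers $b, c$ with $bq - acM = 1$. The matrix $\left( \begin{smallmatrix} b & a \\ cM & q \end{smallmatrix} \right) \in \Gamma_0(M)$ sends $0$ to $a/q$. A path from $0$ to $a/q$ is therefore closed on $X_0(M)$, and the corresponding integral lies in $\Omega$. Hence $g \, L(1/2, E \times \chi_d)$ is a nonzero element of the fixed lattice $\Omega$, and its modulus is $\gg 1$. \qed

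\section{The proof in the odd case}
\label{oddsect}

Proposition \ref{upper} already covers $r = 1$, so it remains to choose $d_0$ and to bound the central derivative from below. Let $\hat h \ge 0$ be the absolute canonical height on $E(\overline{\Q})$. We quote three results, of which the first two are also the inputs in \cite{Ma}.

\begin{enumerate}
\item[(a)] \emph{Nonvanishing} (Waldspurger; see the main theorem of \cite{BFH}). There is a fundamental discriminant $d_0$ prime to $2M$ with $L(1/2, E \times \chi_{d_0}) \ne 0$.

\item[(b)] \emph{The Gross--Zagier formula} (\cite{GZ}; in this form, \cite[Theorem 1.1]{CST}). Let $K$ be an imaginary quadratic field of odd discriminant $D$ in which every prime factor of $M$ splits. Let $2u$ be its number of units, so $u \le 3$, and let $K_1$ be its Hilbert class field. Let $Y \in E(K_1)$ be the image under $\varphi$ of a Heegner point of discriminant $D$. For any character $\psi : \Gal(K_1/K) \to \{\pm 1\}$,
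\[
L'(1/2, E_K \times \psi) = \kappa \, \frac{\hat h(P_\psi)}{u^2 |D|^{1/2}}, \qquad P_\psi = \sum_{\sigma \in \Gal(K_1/K)} \psi(\sigma) Y^\sigma,
\]
where $\kappa > 0$ depends only on $E$ and $\varphi$.

\item[(c)] \emph{Northcott's theorem} (\cite[Theorems VIII.5.11 and VIII.9.3]{Si}). A subset of $E(\overline{\Q})$ on which both the degree and $\hat h$ are bounded is finite. In particular, among points of degree at most $4$, the positive values of $\hat h$ are bounded away from zero.
\end{enumerate}

Fix $d_0$ as in (a), once for each $E$. The set $\DD^-_{d_0}(E)$ is infinite, because it contains every squarefree $d \ne 1$ that is prime to $d_0$, has the opposite sign, and is congruent to $d_0$ modulo $4M$.

\begin{lemma}
\label{odd}
We have $\DD^-_{d_0}(E) \subseteq \DD^-(E)$, and every $d \in \DD^1(E) \cap \DD^-_{d_0}(E)$ satisfies
\[
|L'(1/2, E \times \chi_d)| \gg |d|^{-1/2}.
\]
\end{lemma}

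\begin{proof}
Let $d \in \DD^-_{d_0}(E)$. Then $D = d_0 d$ is a negative fundamental discriminant which is prime to $2M$ and is a square modulo $4M$. Every prime factor of $M$ therefore splits in $K = \Q(\sqrt D)$, and $\chi_{d_0}(-M)\chi_d(-M) = \chi_D(-M) = -1$. So the twists by $d_0$ and $d$ have opposite root numbers. The former is $+1$ by (a), whence $d \in \DD^-(E)$.

By genus theory $K(\sqrt d) \subseteq K_1$, and the character $\psi$ of $\Gal(K_1/K)$ with kernel $\Gal(K_1/K(\sqrt d))$ satisfies
\[
L(s, E_K \times \psi) = L(s, E \times \chi_{d_0}) \, L(s, E \times \chi_d).
\]
The last factor vanishes at $1/2$, so (b) reads
\[
L(1/2, E \times \chi_{d_0}) \, L'(1/2, E \times \chi_d) = \kappa \, \frac{\hat h(P_\psi)}{u^2 |d_0 d|^{1/2}}.
\]
If $d \in \DD^1(E)$, the left side is nonzero and so $\hat h(P_\psi) > 0$. The point $P_\psi$ is fixed by $\ker \psi$, hence defined over $K(\sqrt d)$, a field of degree at most $4$. By (c) we have $\hat h(P_\psi) \gg 1$, and the bound follows.
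\end{proof}

Lemma \ref{odd} and Proposition \ref{upper} with $r = 1$ give \eqref{combine}, and hence \eqref{main}, for all $d \in \DD^1(E) \cap \DD^-_{d_0}(E)$. This proves Theorem \ref{repel}.

\begin{thebibliography}{99}

\bibitem{BFH} D. Bump, S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for $L$-functions of modular forms and their derivatives}, Invent. Math. \textbf{102} (1990), 543--618.

\bibitem{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572; arXiv:1408.1733.

\bibitem{CM} E. Carneiro and M. B. Milinovich, \emph{On Littlewood's estimate for the modulus of the zeta function on the critical line}, arXiv:2403.17803.

\bibitem{Ch} V. Chandee, \emph{Explicit upper bounds for $L$-functions on the critical line}, arXiv:0906.4177.

\bibitem{CS} V. Chandee and K. Soundararajan, \emph{Bounding $|\zeta(\frac12+it)|$ on the Riemann hypothesis}, arXiv:0908.2008.

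\bibitem{DFK} C. David, J. Fearnley and H. Kisilevsky, \emph{Vanishing of $L$-functions of elliptic curves over number fields}, arXiv:math/0406012.

\bibitem{DHKMS} E. Due\~nez, D. K. Huynh, J. P. Keating, S. J. Miller and N. C. Snaith, \emph{A random matrix model for elliptic curve $L$-functions of finite conductor}, arXiv:1107.4426.

\bibitem{GZ} B. H. Gross and D. B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Ma} S. Marshall, \emph{Zero repulsion in families of elliptic curve $L$-functions and an observation of S. J. Miller}, arXiv:1109.0224. Comparisons in the text refer to this version.

\bibitem{Mi} S. J. Miller, \emph{Investigations of zeros near the central point of elliptic curve $L$-functions}, with an appendix by E. Due\~nez, Experiment. Math. \textbf{15} (2006), 257--279.

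\bibitem{Si} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{WW} H. Wiersema and C. Wuthrich, \emph{Integrality of twisted $L$-values of elliptic curves}, arXiv:2004.05492.

\end{thebibliography}

\end{document}
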